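# Gaussian Planted Structures and Gaussian Database Alignment: The Optimal Error for Every Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** In planted recovery, a hidden set such as a matching, a tour or a tree raises the mean of the Gaussian weights of its elements by $\mu$, and the task is to identify the set. For a uniformly random bipartite matching, the order of the optimal number of errors is known at every signal level. We determine it for every prior on every finite ground set, through an entropy integral over couplings of the prior with itself. The characterization is dimension-free. It is accurate up to a factor $O(\varepsilon^{-2})$ in the error and a relative change $\varepsilon$ in $\mu$, where $\varepsilon\mu$ can be as small as a universal constant. It therefore gives the sharp thresholds for exact and almost-exact recovery whenever $\mu\to\infty$, and all the error exponents between them. We also show that maximum likelihood is nearly optimal for every uniform prior, that high-dimensional database alignment has the same error as planted matching for every prior, and that a similar characterization holds for non-Gaussian weights. We compute the exponents for Hamiltonian cycles, regular graphs, multi-dimensional matchings and spanning trees.

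## 1 Introduction

Many inference problems ask for a combinatorial object hidden in noisy measurements. De-anonymization seeks the correspondence between the users of two data sets, particle tracking seeks a matching between two images [6], and genome scaffolding seeks a Hamiltonian cycle [3]. In each case one wants to know how many elements the best estimator gets wrong at a given signal strength. The thresholds for exact and almost-exact recovery are two points on this curve.

For database alignment, these thresholds were found in [7, 8]. For planted matching, the almost-exact threshold was studied in [20, 10]. Dai, Cullina and Kiyavash [9] obtained the curve between the two thresholds for a uniformly random matching in the Gaussian case. They proved achievability for both problems, and a converse for planted matching by a covering argument specific to matchings. Other structures have mostly been treated one at a time, for example Hamiltonian cycles [3] and spanning trees [21].

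A second line of work looks for general laws, in the spirit of the Kahn–Kalai conjecture [15, 11, 25]. Conditions for all-or-nothing transitions appear in [24, 22], and recovery of general unweighted subgraphs is studied in [14]. Lee, Pernice, Rajaraman and Zadik [17] find the limiting *fraction* of errors for weakly dense subgraphs planted in an Erdős–Rényi graph. They also treat general families under a worst-case prior, up to a constant factor in the noise density. Hou and Liu [13] find the almost-exact threshold for weighted "uniformly sparse" families. They leave open both the families outside that class and a unified account of exact recovery.

Our result covers every prior and every scale of error. Let $R(\mu)$ be the smallest possible expected number of errors. We define a quantity $\Phi(\mu)$ from the entropies of the prior alone and prove
$$R(\mu+3)\ \le\ \Phi(\mu)\ \le\ (12\mu/\delta)^2\,R(\mu-\delta)\qquad\text{for }20\le\delta<\mu .$$
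No symmetry, sparsity or bound on the size of the ground set is assumed.

Several ingredients come from earlier work. Spread measures, and their extraction by conditioning, are from [2, 11], and the planting argument adapts the Bayesian proof of the spread lemma [23]. Our layered decomposition is related to those of [4, 17]. Integral formulas for Gaussian widths that hold up to *multiplicative* constants appear in [27, 18, 28], the last two using self-couplings. A multiplicative loss in $\mu$ would erase the exponents sought here, so we need a formula with an additive error. Local widths also govern least squares estimation [5].

## 2 Model

### 2.1 Notation

Logarithms are natural, $H$ is Shannon entropy, and $z_+=\max(z,0)$. The indicator vector of a set $S$ is $1_S$. For a random vector $X$ we write $\|X\|=(\mathbb E|X|^2)^{1/2}$.

### 2.2 Planted Structure with Gaussian Weights

Let $\mathcal E$ be a set of $N$ elements and let $M\subseteq\mathcal E$ be drawn from a prior $\pi$. The weights are $W=\mu1_M+Z$, where $Z$ is an independent standard Gaussian vector. The signal strength is $\zeta=\mu^2/2$. Planted matching is the case where $\mathcal E=\mathcal U\times\mathcal V$ and $M$ is a matching.

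**Problem setting:** We observe $W$ and know $\pi$ and $\mu$. The optimal error is $R(\mu)=\min_{\hat M}\mathbb E|\hat M\triangle M|$. Recovery is *exact* if $R=o(1)$ and *almost exact* if $R=o(\mathbb E|M|)$.

### 2.3 Correlated Gaussian Databases

We use the canonical form of [9]. Let $n=|\mathcal U|\le|\mathcal V|$, and let $\pi$ be any prior on matchings that cover $\mathcal U$. The features $Y(v)$, $v\in\mathcal V$, are independent standard Gaussian vectors, independent of $M$. If $(u,v)\in M$, then $X_i(u)=\rho_iY_i(v)+\sqrt{1-\rho_i^2}\,Z_{u,i}$, with independent standard Gaussian noise.

**Problem setting:** We observe $X$ and $Y$. The optimal error, for the same loss, is $R_{\rm DB}$.

### 2.4 Exchanges

A *pair* consists of $M\sim\pi$ and any jointly distributed set $M'$. We write
$$A=M\setminus M',\qquad B=M'\setminus M,\qquad \Delta=A\cup B,\qquad m=\mathbb E|\Delta| .$$
The pair is an *exchange* if $M'$ also has law $\pi$.

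Suppose we describe part of $\Delta$ to someone who knows $M$, and pay $\lambda$ for each element left out. The least total cost is
$$\Psi(\lambda)=\min_J\big\{H(J\mid M)+\lambda\,\mathbb E|\Delta\setminus J|\big\},$$
where $J\subseteq\Delta$ ranges over functions of $(M,M')$. The function $\Psi$ is concave and piecewise linear. Its slope $r(s)=\Psi'(s^2/2)$ is the expected number of elements left out at price $s^2/2$.

**Definition 1.** The *width* of a pair is $w(T)=\int_0^Tr(s)\,ds$, and
$$\Phi(\mu)=\sup\{\,m:\ \text{exchanges with } w(2\mu)\ge\mu m/2\,\}.$$

**Definition 2.** *Marks* are random nonnegative integers $t_e$, $e\in\Delta$. They are *spread* if, for all fixed $F\subseteq\mathcal E$ and $(\tau_e)_{e\in F}$,
$$\Pr\big[F\subseteq\Delta,\ t_e=\tau_e\text{ for all }e\in F\ \big|\ M\big]\le\prod_{e\in F}\exp(1-\tau_e^2/2).$$

### 2.5 Algorithms

The optimal estimator keeps the elements whose posterior probability exceeds $1/2$. The maximum likelihood estimator minimizes $|W-\mu1_S|$ over $S$ in the support of $\pi$. Its expected error is $R_{\rm ML}(\mu)$.

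## 3 Results

### 3.1 Achievability

**Theorem 3.1 (Entropy bound).** For every prior and every $\mu\ge3$, $\;R(\mu+3)\le\Phi(\mu)$.

**Theorem 3.2 (Maximum likelihood).** If $\pi$ is uniform on its support, then for all $\mu,\delta>0$,
$$R_{\rm ML}(\mu+\delta)\le\frac{2}{\mu\delta}\,R(\mu)\log\frac{\mathrm eN}{R(\mu)} .$$

The proofs are in Appendix B.

### 3.2 Converse results

**Theorem 3.3 (Matching converse).** For every prior and every $20\le\delta<\mu$,
$$R(\mu-\delta)\ge\Big(\frac{\delta}{12\mu}\Big)^2\Phi(\mu).$$

The proof is in Appendix C. Now take any sequence of priors, $\mu\to\infty$ and a fixed $\varepsilon\in(0,1)$. Theorems 3.1 and 3.3 give the following criteria.

| Goal | Achievable at $(1+\varepsilon)\mu$ if | Impossible at $(1-\varepsilon)\mu$ unless |
|---|---|---|
| exact recovery | $\Phi(\mu)=o(1)$ | $\Phi(\mu)=o(1)$ |
| almost-exact recovery | $\Phi(\mu)=o(\mathbb E\lvert M\rvert)$ | $\Phi(\mu)=o(\mathbb E\lvert M\rvert)$ |
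| $O(n^{1-\beta})$ errors | $\Phi(\mu)=O(n^{1-\beta})$ | $\Phi(\mu)=O(n^{1-\beta})$ |

### 3.3 Database alignment

**Theorem 3.4 (Equivalence for every prior).** Let $s_i=\rho_i^2/(1-\rho_i^2)$ and $\mu^2=\sum_is_i$. For $0<\varepsilon\le1/6$ put $p=|\mathcal V|^2\exp\big(-\varepsilon^2\mu^2/(16\max_is_i)\big)$. With $R$ the planted matching error for the same prior,
$$\frac{1-p}{14}\,R\big((1+\varepsilon)\mu\big)\le R_{\rm DB}\le8\,R\big((1-\varepsilon)\mu\big)+np .$$

Let $I_{XY}$ be the mutual information of a matched pair of feature vectors. Suppose that $\max_i|\rho_i|\to0$, which is the low-correlation condition of [9], and that $I_{XY}=\Theta(\log n)$ and $|\mathcal V|=n^{O(1)}$. Then $\mu^2/2\sim I_{XY}$, and $p=n^{-\omega(1)}$ if $\varepsilon\to0$ slowly enough. So both achievability and converse results transfer to database alignment. The proof is in Appendix D.

### 3.4 Expected number of errors for specific structures

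A *$k$-dimensional matching* is a set of $n$ elements of $[n]^k$, no two of which agree in any coordinate.

**Theorem 3.5 (Error exponents).** Let $\zeta=x\log n$ with $x$ fixed. For the uniform priors below, $R$ and $R_{\rm ML}$ both equal $n^{\chi+o(1)}$.

(a) For $k$-dimensional matchings with fixed $k\ge2$:

| Range of $x$ | Exponent $\chi$ | Form of boundary |
|---|---|---|
| $x\le k-1$ | $1$ | flat |
| $k-1<x<k$ | $1-\beta$, where $\sqrt x=\sqrt\beta+\sqrt{(k-1)(1-\beta)}$ and $\beta<1/k$ | elliptic |
| $x>k$ | $2-x$ | linear |

(b) Hamiltonian cycles on $n$ vertices, and regular graphs of any fixed positive degree on $n$ vertices, have the exponents of the case $k=2$.

(c) For spanning trees of the complete graph on $n$ vertices:

| Range of $x$ | Exponent $\chi$ | Form of boundary |
|---|---|---|
| $x\le1$ | $1$ | flat |
| $1\le x\le9/4$ | $1-(\sqrt x-1)^2$ | parabolic |
| $9/4\le x\le9/2$ | $3/2-x/3$ | linear |
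| $9/2\le x\le8$ | $1/2-(\sqrt x-\sqrt2)^2$ | parabolic |
| $x\ge8$ | $(5-x)/2$ | linear |

The case $k=2$ of (a) is the curve of [9]. The exact recovery threshold $x=2$ in (b) agrees with [3]. For spanning trees, the exact recovery threshold is $x=9/2$. The proof is in Appendix E.

### 3.5 Non-Gaussian weights

Now let the weights be independent given $M$, with law $P$ on $M$ and law $Q$ elsewhere. Assume that $P$ and $Q$ are at total variation distance at least $1/2$, and that $\Lambda=\log(dP/dQ)$ satisfies $|\Lambda|\le\Theta$ for some $\Theta\ge1$.

The bound on $\Lambda$ costs little. Mixing each law with a fraction $\varepsilon$ of the other changes $R$ by at most $\varepsilon N^2$ and gives $\Theta\le\log(1/\varepsilon)$. So $\Theta=O(\log N)$ suffices for polynomial accuracy, including for unweighted models.

Let $g^+$ and $g^-$ be nondecreasing functions into $[-\Theta,\Theta]$ that map a standard Gaussian to the law of $\Lambda$ under $Q$ and to the law of $-\Lambda$ under $P$, respectively. Put $g_e=g^-$ for $e\in M$ and $g_e=g^+$ otherwise. Define
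$$\Gamma(\delta)=\sup\Big\{m:\ \text{exchanges with spread marks such that }\mathbb E\sum_{e\in\Delta}g_e(t_e+\delta)\ge0\Big\}.$$

**Theorem 3.6 (General weights).** For every prior, with $\delta_0=4\sqrt{\log(23\Theta)}+4$,
$$R\le\Gamma(1)\qquad\text{and}\qquad\Gamma(-\delta_0)\le10\,\Theta\,R\log(\mathrm eN/R).$$

In the usual scaling, the marks are of order $\sqrt{\log N}$, while $\delta_0=O(\sqrt{\log\log N})$. The two halves are proved in Appendices B and C.

### 3.6 Interpretation and intuition behind results

#### 3.6.1 An area rule

An element that costs $s^2/2$ nats to specify ranges over about $\exp(s^2/2)$ possibilities. The best of these carries noise of size about $s$. So $w$ measures how much favorable noise an exchange can collect. The exchange beats the truth when this exceeds $\mu/2$ per element of $\Delta$. Stopping the integral at $2\mu$ keeps a few elements of enormous entropy from paying for all the others.

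#### 3.6.2 Elliptic and vertical boundaries

Rematch $n^{1-\beta}$ pairs of a bipartite matching. Each removed pair costs $\beta\log n$ to specify. Each added pair then costs $(1-\beta)\log n$.

For $\beta<1/2$ the removed pairs are described first, so $r$ has two steps. The area rule then reads $\sqrt x\le\sqrt\beta+\sqrt{1-\beta}$. For $\beta\ge1/2$ it is cheaper to describe everything at once, at an average cost that does not depend on $\beta$. All these sizes become critical together, which produces the jump at $x=2$.

#### 3.6.3 The phases of spanning trees

A tree edge that cuts off $n^\sigma$ vertices competes with $n^{1+\sigma}$ false edges, but there are only about $n^{1-\sigma/2}$ such tree edges. Errors are dominated by $\sigma=0$ until $x=9/4$. The dominant $\sigma$ then grows, and it reaches $1$ exactly at the exact recovery threshold.

## 4 Open questions and future work

The formula is informative only when $\mu$ is large, and evaluating $\Phi$ for a given prior remains a combinatorial problem. It would be useful to have closed forms for wider classes, such as factors of a fixed graph.

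Theorem 3.4 needs the effective dimension $\sum_is_i/\max_is_i$ to be much larger than $\log n$. In lower dimension the geometry of the features matters, and we have no entropy formula for general priors. Graph alignment, where the signal is quadratic in $1_M$, is another natural target.

## References

[1] G. Aishwarya, D. Li. The Kneser–Poulsen phenomena for entropy. arXiv:2409.03664.

[2] R. Alweiss, S. Lovett, K. Wu, J. Zhang. Improved bounds for the sunflower lemma. *Ann. Math.*, 2021.

[3] V. Bagaria, J. Ding, D. Tse, Y. Wu, J. Xu. Hidden Hamiltonian cycle recovery via linear programming. *Oper. Res.*, 2020.

[4] E. Bolthausen, N. Kistler. On a nonhierarchical version of the generalized random energy model. *Ann. Appl. Probab.*, 2006.

[5] S. Chatterjee. A new perspective on least squares under convex constraint. *Ann. Statist.*, 2014.

[6] M. Chertkov, L. Kroc, F. Krzakala, M. Vergassola, L. Zdeborová. Inference in particle tracking experiments by passing messages between images. *PNAS*, 2010.

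[7] D. Cullina, P. Mittal, N. Kiyavash. Fundamental limits of database alignment. *ISIT*, 2018.

[8] O. E. Dai, D. Cullina, N. Kiyavash. Database alignment with Gaussian features. *AISTATS*, 2019.

[9] O. E. Dai, D. Cullina, N. Kiyavash. Gaussian database alignment and Gaussian planted matching. arXiv:2307.02459.

[10] J. Ding, Y. Wu, J. Xu, D. Yang. The planted matching problem: sharp threshold and infinite-order phase transition. arXiv:2103.09383.

[11] K. Frankston, J. Kahn, B. Narayanan, J. Park. Thresholds versus fractional expectation-thresholds. *Ann. Math.*, 2021.

[12] D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inf. Theory*, 2005.

[13] Z. Hou, J. Liu. Recovery thresholds for hidden weighted sparse graphs. arXiv:2606.14335.

[14] W. Huleihel. Recovery of planted subgraphs. arXiv:2607.00897.

[15] J. Kahn, G. Kalai. Thresholds and expectation thresholds. *Combin. Probab. Comput.*, 2007.

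[16] B. Laurent, P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.*, 2000.

[17] D. Z. Lee, F. Pernice, A. Rajaraman, I. Zadik. The fundamental limits of recovering planted subgraphs. arXiv:2503.15723.

[18] J. Liu. Simple and sharp generalization bounds via lifting. Preprint, 2025.

[19] A. Meir, J. W. Moon. The distance between points in random trees. *J. Combin. Theory*, 1970.

[20] M. Moharrami, C. Moore, J. Xu. The planted matching problem: phase transitions and exact results. arXiv:1912.08880.

[21] M. Moharrami, C. Moore, J. Xu. The planted spanning tree problem. Preprint, 2025.

[22] E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun, I. Zadik. Sharp thresholds in inference of planted subgraphs. *COLT*, 2023.

[23] E. Mossel, J. Niles-Weed, N. Sun, I. Zadik. A second moment proof of the spread lemma. Preprint, 2022.

[24] J. Niles-Weed, I. Zadik. The all-or-nothing phenomenon in sparse tensor PCA. *NeurIPS*, 2020.

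[25] J. Park, H. T. Pham. A proof of the Kahn–Kalai conjecture. *J. Amer. Math. Soc.*, 2024.

[26] M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.*, 1996.

[27] R. van Handel. Chaining, interpolation, and convexity. *J. Eur. Math. Soc.*, 2018.

[28] I. Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321.

## Appendix A. Likelihood ratios and entropy

Let $\sigma_e=-1$ for $e\in M$ and $\sigma_e=1$ otherwise. Put $\xi_e=\sigma_eZ_e$. Then $\xi$ is standard Gaussian and independent of $M$, and $\langle1_{M'}-1_M,Z\rangle=\sum_{e\in\Delta}\xi_e$.

The log-likelihood ratio of $M'$ against $M$ is $\sum_{e\in\Delta}G_e$, where $G_e=\mu\xi_e-\mu^2/2$. For general weights we take the log-likelihood ratios of the elements as the observation, and generate them so that $G_e=g_e(\xi_e)$.

Let $\operatorname{mmse}=\|1_M-\mathbb E[1_M\mid W]\|^2$. Comparing $q(1-q)$ with $\min(q,1-q)$ gives
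$$\operatorname{mmse}\le R\le2\operatorname{mmse}.$$
If $M'$ is drawn from the posterior, then $(M,M',W)$ and $(M',M,W)$ have the same law. We call this the *posterior exchange*. It has $m=2\operatorname{mmse}\ge R$.

Integration by parts gives $w(T)=\mathcal L_T[\Psi]$, where
$$\mathcal L_T[\psi]=\int_0^T\frac{\psi(s^2/2)}{s^2}\,ds+\frac{\psi(T^2/2)}{T}.$$
The functional $\mathcal L_T$ is linear and monotone. Direct calculation gives
$$\mathcal L_T\big[\lambda\mapsto\min(t^2/2,\lambda)\big]=\min(t,T)\qquad(t\ge0).\tag{1}$$

**Lemma 1.** Let $M'$ be coupled to $(M,W)$ in any way. Suppose that $M'$ has law $\pi$, or that $\pi$ is uniform and $M'$ lies in its support. Then
$$R\log(\mathrm eN/R)\ge H(M\mid W)\ge H(M'\mid M,W)+\mathbb E\sum_{e\in\Delta}G_e .$$

*Proof.* Apply Fano's inequality to each coordinate. With $h_2$ the binary entropy, concavity gives $H(M\mid W)\le Nh_2(R/N)\le R\log(\mathrm eN/R)$. Next, Bayes' rule gives
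$$-\log\pi(M\mid W)=-\log\pi(M'\mid W)+\log\frac{\pi(M')}{\pi(M)}+\sum_{e\in\Delta}G_e .$$
The middle term has mean zero. The mean of the first term on the right is a cross-entropy, so it is at least $H(M'\mid W)\ge H(M'\mid M,W)$. ∎

## Appendix B. Achievability proofs

**Lemma 2.** Consider any pair and any standard Gaussian vector $\xi$ independent of $M$, coupled arbitrarily to $M'$. Then
$$\mathbb E\sum_{e\in\Delta}\min\big((\xi_e)_+,T\big)\le w(T)+3m/2 .$$

*Proof.* Let $y_e=(\xi_e-1)_+^2/2$. Then $\mathbb E\exp(y_e)=\Pr[\xi_e\le1]+(2\pi\mathrm e)^{-1/2}<\exp(1/8)$.

Fix a function $J\subseteq\Delta$ of $(M,M')$, and let $q(\cdot\mid M)$ be its conditional law. By Jensen's inequality, and then by summing over all possible values $F$ of $J$,
$$\mathbb E\sum_{e\in J}(y_e-\tfrac18)-H(J\mid M)\le\log\mathbb E\sum_Fq(F\mid M)\exp\Big(\sum_{e\in F}(y_e-\tfrac18)\Big)\le0 .$$
Choose $J$ optimal at price $\lambda$. This gives
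$$\mathbb E\sum_{e\in\Delta}\min(y_e,\lambda)\le\Psi(\lambda)+m\min(\tfrac18,\lambda),$$
where the case $\lambda\le1/8$ is trivial. Applying $\mathcal L_T$ and (1) yields $\mathbb E\sum_{e\in\Delta}\min((\xi_e-1)_+,T)\le w(T)+m/2$. Adding $m$ finishes the proof. ∎

**Proof of Theorem 3.1.** Take the posterior exchange at mean $\nu=\mu+3$. We have $\xi_e=W_e$ on $B$ and $\xi_e=\nu-W_e$ on $A$. Swapping $M$ and $M'$ therefore replaces $\xi_e$ by $\nu-\xi_e$ on $\Delta$. The same is true of the clipped value $\min((\xi_e)_+,\nu)$.

The swap preserves the joint law, so the clipped values have expected sum $\nu m/2$. By Lemma 2,
$$w(2\mu)\ge w(\nu)\ge(\nu-3)m/2=\mu m/2 .$$
Hence $\Phi(\mu)\ge m\ge R(\mu+3)$. ∎

**Proof of Theorem 3.2.** Use the same noise at the means $\mu$ and $\mu+\delta$. Let $M'$ be the maximum likelihood estimate at mean $\mu+\delta$. Then $\sum_{e\in\Delta}\xi_e\ge(\mu+\delta)|\Delta|/2$. At mean $\mu$ this gives $\sum_{e\in\Delta}G_e\ge\mu\delta|\Delta|/2$. Apply Lemma 1. ∎

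**Proof of the first bound in Theorem 3.6.** Take the posterior exchange with marks $t_e=\lfloor(\xi_e)_+\rfloor$. They are spread, because the $\xi_e$ are independent given $M$ and $\Pr[\xi_e\ge\tau]\le\exp(-\tau^2/2)$.

The sum $\sum_{e\in\Delta}G_e$ changes sign when $M$ and $M'$ are swapped, so it has mean zero. Finally, $g_e(t_e+1)\ge G_e$. Hence $\Gamma(1)\ge m\ge R$. ∎

## Appendix C. Converse proofs

The converse has three steps. We turn entropy into spread marks, turn spread marks into a coupling with the true noise, and turn that coupling into a lower bound on the error.

### C.1 From entropy to marks

**Lemma 3.** For every pair and every integer $T\ge1$, there are spread marks in $\{0,\dots,T\}$ with $\mathbb E\sum_{e\in\Delta}t_e\ge w(T)-m$.

*Proof.* Let $J_0=\emptyset$ and $\mathcal F_j=\sigma(M,J_0,\dots,J_j)$. For $j=1,\dots,T$, choose $J_j$ to minimize
$$H(J_j\mid\mathcal F_{j-1})+\tfrac{j^2}2\,\mathbb E|\Delta\setminus J_j|$$
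among functions of $(M,M')$ with $J_{j-1}\subseteq J_j\subseteq\Delta$. Put $J_{T+1}=\Delta$, and give the mark $j$ to the elements of $J_{j+1}\setminus J_j$.

*The marks are large.* Comparing $J_j$ with the choice $J_{j-1}$ gives
$$H(J_j\mid\mathcal F_{j-1})\le\tfrac{j^2}2\,\mathbb E|J_j\setminus J_{j-1}| .$$
For $s\le T$, use $J_{\lfloor s\rfloor}$ in the definition of $\Psi$. The chain rule gives
$$\Psi(s^2/2)\le\mathbb E\sum_{e\in\Delta}\min\big((t_e+1)^2/2,\ s^2/2\big).$$
By (1), $w(T)\le\mathbb E\sum_{e\in\Delta}(t_e+1)$.

*The marks are spread.* Fix $1\le j\le T$, an atom $\alpha$ of $\mathcal F_j$ and a nonempty set $F$. Let $q=\Pr[F\subseteq\Delta\setminus J_j\mid\alpha]$. Modify $J_j$ by adding $F$ to it on the event $\alpha\cap\{F\subseteq\Delta\setminus J_j\}$.

This raises the entropy term by at most $\Pr[\alpha]\,h_2(q)$, and lowers the other term by $\Pr[\alpha]\,q\,j^2|F|/2$. Since $J_j$ is optimal and $h_2(q)\le q\log(\mathrm e/q)$, we obtain
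$$q\le\exp(1-j^2|F|/2).$$
This also holds trivially for $j=0$.

Now prescribe marks on a set $F$, and let $F_j$ be the part with mark $j$. The event $\{F_j\subseteq J_{j+1}\setminus J_j\}$ implies $F_j\subseteq\Delta\setminus J_j$, and it is $\mathcal F_{j+1}$-measurable for $j<T$. Condition successively on $\mathcal F_T,\dots,\mathcal F_0$ and multiply the bounds. This gives the inequality of Definition 2. ∎

### C.2 From marks to noise

Consider a pair with spread marks and an integer $h\ge0$. Put
$$S=\{e\in\Delta:t_e\ge h\},\qquad\kappa=3\exp(1-h^2/2).$$
Given $(M,M',t)$, let $\eta$ have independent coordinates. For $e\in S$, the coordinate $\eta_e$ is a standard Gaussian conditioned to lie in $(t_e-h-1,\ t_e-h]$. The other coordinates are standard Gaussian.

For an integer $j\ge0$, let $\gamma_j$ be the Gaussian measure of $(j-1,j]$. Then $\gamma_j\ge\exp(-j^2/2)/3$.

**Lemma 4.** There is a standard Gaussian vector $\xi$, independent of $M$ and conditionally independent of $(M',t)$ given $(M,\eta)$, such that
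$$\|\xi-\eta\|^2\le2m\log(1+\kappa).$$

*Proof.* Condition on $M$. Let $(S^*,t^*)$ be an independent copy of $(S,t)$. The density of $\eta$ with respect to the standard Gaussian law is
$$f(z)=\mathbb E^*\prod_{e\in S^*}\frac{1\{z_e\in(t^*_e-h-1,\ t^*_e-h]\}}{\gamma_{t_e^*-h}} .$$
Average $f(\eta)$ over the coordinates outside $S$. A factor with $e\notin S$ has mean one. A factor with $e\in S$ vanishes unless $t_e^*=t_e$, because the intervals are disjoint.

Sum over the possible values $F$ of $S\cap S^*$, and use the spread property together with $t^2-(t-h)^2\ge h^2$ for $t\ge h$. The average is at most
$$\sum_{F\subseteq S}\ \prod_{e\in F}\frac{\exp(1-t_e^2/2)}{\gamma_{t_e-h}}\le(1+\kappa)^{|S|}.$$
By Jensen's inequality, the relative entropy $\mathbb E[\log f(\eta)\mid M]$ is at most $\mathbb E[\,|S|\mid M]\log(1+\kappa)$.

Talagrand's inequality [26] states that a law with relative entropy $K$ with respect to the standard Gaussian can be coupled to it with mean squared distance at most $2K$. Apply it for each value of $M$, and draw $\xi$ from the coupling given $(M,\eta)$. ∎

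For $h=0$ we have $S=\Delta$ and $\eta_e>t_e-1$. Since $2\log(1+3\mathrm e)<9$, Lemma 4 and the Cauchy–Schwarz inequality give
$$\|\xi-\eta\|\le3\sqrt m,\qquad\mathbb E\sum_{e\in\Delta}\xi_e\ge\mathbb E\sum_{e\in\Delta}t_e-4m .\tag{2}$$

### C.3 From noise to errors

**Proof of Theorem 3.3.** Take an exchange with $m>0$ and $w(2\mu)\ge\mu m/2$. Apply Lemma 3 with $T=\lceil2\mu\rceil$, and then Lemma 4 with $h=0$. By (2),
$$\mathbb E\sum_{e\in\Delta}\xi_e\ge(\mu/2-5)m .$$

Obtain $\xi'$ from $\eta$ by replacing the coordinates in $\Delta$ with fresh standard Gaussians. Then $\xi'$ is standard Gaussian and independent of $(M,M')$. Also $\|\xi'-\eta\|\le(T+1)\sqrt m$, since $|\eta_e|\le T$ on $\Delta$.

Put $\nu=\mu-\delta$, $Z_e=\sigma_e\xi_e$ and $Z'_e=\sigma_e\xi'_e$. Define
$$W=\nu1_M+Z,\qquad W'=\nu1_{M'}+Z'.$$
Both $(M,W)$ and $(M',W')$ follow the model with mean $\nu$. The triangle inequality gives
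$$\|W-W'\|\le(\nu+3+T+1)\sqrt m\le3\mu\sqrt m .$$
Since $\mathbb E|M|=\mathbb E|M'|$, we have $\mathbb E|B|=m/2$. Also $\mathbb E\langle1_M,Z\rangle=\mathbb E\langle1_{M'},Z'\rangle=0$. Therefore
$$\mathbb E\langle1_{M'},W-W'\rangle=\mathbb E\sum_{e\in\Delta}\xi_e-\frac{\nu m}2\ge\Big(\frac\delta2-5\Big)m\ge\frac{\delta m}4 .\tag{3}$$

Now consider the function
$$\varphi(z)=\log\sum_{F}\pi(F)\exp\big(\nu\langle1_F,z\rangle-\nu^2|F|/2\big).$$
It is convex, and its gradient is $\nu b(z)$, where $b(z)=\mathbb E[1_M\mid W=z]$. Because $W$ and $W'$ have the same law,
$$0=\mathbb E[\varphi(W)-\varphi(W')]\ge\nu\,\mathbb E\langle b(W'),W-W'\rangle .$$
Combining this with (3) gives
$$\frac{\delta m}4\le\mathbb E\langle1_{M'}-b(W'),\,W-W'\rangle\le\sqrt{\operatorname{mmse}(\nu)}\cdot3\mu\sqrt m .$$
So $R(\nu)\ge\operatorname{mmse}(\nu)\ge(\delta/12\mu)^2m$. Take the supremum over exchanges. ∎

**Proof of the second bound in Theorem 3.6.** Let $h=\lceil2\sqrt{\log(23\Theta)}\rceil$. Then $\kappa\le1/(60\Theta^2)$ and $2h+2\le\delta_0$. Take an exchange with $m>0$ that is admissible for $\Gamma(-\delta_0)$. Generate the observation from the vector $\xi$ of Lemma 4, and put $m_S=\mathbb E|S|$. We bound the two terms of Lemma 1.

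*The set $S$ is not small.* The total variation distance equals $\mathbb E_P(1-\mathrm e^{-\Lambda})_+$, so $P(\Lambda>1/4)\ge1/4$. In the same way, $Q(\Lambda<-1/4)\ge1/4$. It follows that $g^\pm(-2)\le-1/4$.

Each $e\in\Delta\setminus S$ thus has $g_e(t_e-\delta_0)\le-1/4$. Admissibility gives $0\le\Theta m_S-(m-m_S)/4$, and so $m_S\ge m/(5\Theta)$.

*The likelihood term.* Suppose $e\in\Delta$ has $\xi_e<t_e-2h-2$. Then either $|\xi_e-\eta_e|>1$, or $e\notin S$ and $\eta_e<-h$. The expected number of such elements is at most $2\kappa m+\kappa m$. Each of them loses at most $2\Theta$ relative to $g_e(t_e-\delta_0)$. Hence
$$\mathbb E\sum_{e\in\Delta}G_e\ge-6\Theta\kappa m\ge-\frac m{10\Theta}.$$

*The entropy term.* Let $\tilde S$ be the set $S$ together with its marks. The spread property gives
$$H(\tilde S\mid M)\ge\mathbb E\sum_{e\in S}(t_e^2/2-1).$$
Comparing the law of $\eta$ given $\tilde S$ with the standard Gaussian gives
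$$I(\tilde S;\eta\mid M)\le\mathbb E\sum_{e\in S}\big((t_e-h)^2/2+\log3\big).$$
Subtracting, $H(\tilde S\mid M,\eta)\ge m_S\log(1/\kappa)$.

The marks on $S$ are determined by $S$ and $\eta$. Also $H(S\mid M,M')\le m\,h_2(m_S/m)\le m_S\log(5\mathrm e\Theta)$. By data processing,
$$H(M'\mid M,W)\ge H(M'\mid M,\eta)\ge m_S\log\frac1{5\mathrm e\Theta\kappa}\ge m_S\ge\frac m{5\Theta}.$$
Lemma 1 now gives $R\log(\mathrm eN/R)\ge m/(10\Theta)$. ∎

## Appendix D. Database alignment

For a map $\phi$ from the support of $\pi$ to a Euclidean space, let $I_\phi(s)=I(M;\sqrt s\,\phi(M)+Z)$. Let $V_\phi(s)$ be the minimum mean squared error for estimating $\phi(M)$ from this observation. We use two published facts.

- $I_\phi'=V_\phi/2$, and $V_\phi$ is nonincreasing [12].
- For a 1-Lipschitz map $f$ of Euclidean space, the differential entropy of $f(X)+Z$ is at most that of $X+Z$ [1].

By Kirszbraun's extension theorem, the second fact shows that shrinking the pairwise distances of $\phi$ cannot increase $I_\phi$.

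**Lemma 5.** Suppose all squared pairwise distances under $\phi$ are between $1-\varepsilon$ and $1+\varepsilon$ times those under $\psi$, where $\varepsilon\le1/6$. Then
$$\tfrac16V_\psi\big((1+\varepsilon)^2\big)\le V_\phi(1)\le3V_\psi\big((1-\varepsilon)^2\big).$$

*Proof.* We have $I_\psi((1-\varepsilon)s)\le I_\phi(s)\le I_\psi((1+\varepsilon)s)$ for all $s$. Therefore
$$\tfrac\varepsilon2V_\phi(1)\le I_\phi(1)-I_\phi(1-\varepsilon)\le I_\psi(1+\varepsilon)-I_\psi((1-\varepsilon)^2)\le\tfrac{3\varepsilon}2V_\psi((1-\varepsilon)^2),$$
and
$$\tfrac{3\varepsilon}2V_\phi(1)\ge I_\phi(1+3\varepsilon)-I_\phi(1)\ge I_\psi((1-\varepsilon)(1+3\varepsilon))-I_\psi(1+\varepsilon)\ge\tfrac\varepsilon4V_\psi((1+\varepsilon)^2).\qquad∎$$

**Proof of Theorem 3.4.** Condition on $Y$. After rescaling, $X$ is the vector $\phi(M)=(\sqrt{s_i}\,Y_i(M(u)))_{u,i}$ plus standard Gaussian noise.

For $v\ne v'$, the sum $\sum_is_i(Y_i(v)-Y_i(v'))^2/2$ is a weighted chi-square variable with mean $\mu^2$. By [16, Lemma 1], it differs from $\mu^2$ by more than
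$$2\sqrt{y\textstyle\sum_is_i^2}+2y\max_is_i$$
with probability at most $2\mathrm e^{-y}$. Take $y=\varepsilon^2\mu^2/(16\max_is_i)$. With probability at least $1-p$, all these sums lie in $[(1-\varepsilon)\mu^2,(1+\varepsilon)\mu^2]$.

On this event Lemma 5 applies with $\psi(M)=\mu1_M$, for which $V_\psi(s)=\mu^2\operatorname{mmse}(\mu\sqrt s)$. Also $V_\phi(1)=\frac12\mathbb E|\phi(M)-\phi(M')|^2$ for a posterior sample $M'$. So $V_\phi(1)/\mu^2$ is between $1-\varepsilon$ and $1+\varepsilon$ times the conditional mmse of $1_M$. That conditional mmse therefore lies between
$$\tfrac17\operatorname{mmse}((1+\varepsilon)\mu)\qquad\text{and}\qquad4\operatorname{mmse}((1-\varepsilon)\mu).$$
Off the event, the empty estimate makes $n$ errors. Conclude with $\operatorname{mmse}\le R\le2\operatorname{mmse}$. ∎

## Appendix E. Combinatorial analysis

This appendix proves Theorem 3.5. Here $\mu=\sqrt{2x\log n}$, and $C$ denotes constants independent of $n$. Since $R\le R_{\rm ML}$, it suffices to bound $R$ from below and $R_{\rm ML}$ from above.

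**Lemma 6.** Let $\pi$ be uniform and $N=n^{O(1)}$. Consider a pair with $M'$ in the support, $|A|=|B|$ and $m\ge n^{-O(1)}$. Let $u,v>0$ satisfy $u+v>\sqrt x$. Suppose that, given $M$, any $i$ elements of $M$ and $j$ elements outside $M$ all lie in $\Delta$ with probability at most $n^{-i(u^2-o(1))-j(v^2-o(1))}$, uniformly. Then $R\ge m\,n^{-o(1)}$.

*Proof.* Decrease $u$ and $v$ slightly, keeping $u+v>\sqrt x$. Mark $A$ with $\lfloor u\sqrt{2\log n}\rfloor$ and $B$ with $\lfloor v\sqrt{2\log n}\rfloor$. For large $n$ these marks are spread, and their average exceeds $\mu/2+5$. By (2), $\mathbb E\sum_{e\in\Delta}G_e\ge\mu m$. Apply Lemma 1. ∎

### E.1 Matchings, Hamiltonian cycles and regular graphs

In the two graph cases set $k=2$. Choose, as a function of $M$, an induced matching $M_0\subseteq M$ of size at least $n/C$. For $k$-dimensional matchings set $M_0=M$.

**Lower bound from large exchanges.** Fix $\beta\in(0,1)$ and let $D=\lceil n^{1-\beta}\rceil$. Let $A$ be a uniform $D$-subset of $M_0$. Reconnect the freed points uniformly among the ways that give a valid structure, conditioned on using no element of $A$.

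Before conditioning, the numbers of ways are as follows.

| Structure | All ways | Ways containing $j<D$ given elements, at most |
|---|---|---|
| $k$-dimensional matching | $(D!)^{k-1}$ | $((D-j)!)^{k-1}$ |
| regular graph | $(2D-1)!!$ | $(2D-2j-1)!!$ |
| Hamiltonian cycle | $2^{D-1}(D-1)!$ | $2^{D-j-1}(D-j-1)!$ |

For $j=D$ there is at most one way. The conditioning event has probability at least $1/3$ for large $D$. For matchings this follows from the count of derangements, and for graphs from Markov's inequality.

Since $D!/(D-j)!\ge(D/\mathrm e)^j$, the probability in Lemma 6 is at most $(CD/n)^i(C/D)^{(k-1)j}$. We may take $u^2=\beta$ and $v^2=(k-1)(1-\beta)$. Hence
$$R\ge n^{1-\beta-o(1)}\quad\text{whenever}\quad\sqrt x<\sqrt\beta+\sqrt{(k-1)(1-\beta)} .$$
The last expression increases from $\sqrt{k-1}$ to $\sqrt k$ on $[0,1/k]$. This proves the lower bound for $x<k$.

**Lower bound from small exchanges.** Let $x'>x>k$. With probability $n^{2-x'}$, pick two random elements of $M_0$ and reconnect them in a different valid way. Otherwise put $M'=M$.

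A given element of $M$ is removed with probability at most $Cn^{1-x'}\le Cn^{-x'/4}$. Every other nonempty subset of the four changed elements determines the chosen two, so it occurs with probability at most $Cn^{-x'}$. Lemma 6 with $u=v=\sqrt{x'}/2$ gives $R\ge n^{2-x'-o(1)}$. Let $x'$ decrease to $x$.

**Upper bound.** Every alternative to $M$ has $|A|=|B|=D\ge2$. There are at most $\mathrm e^{aD}$ choices of $A$, with $a=\log(Cn/D)$. Given $A$, there are at most $\mathrm e^{bD}$ choices of $B$, with $b=(k-1)\log(2D)$, because $B$ has the same degrees as $A$.

Let $U$ and $V$ be the averages of $\xi$ over $A$ and $B$. The alternative beats $M$ only if $U+V\ge\mu$. Put $s_A=\sqrt{2(a+1)}$ and $s_B=\sqrt{2b}$. By Gaussian tail bounds and the union bound, with probability at least $1-3\mathrm e^{-D}$ all alternatives of size $D$ satisfy
$$U\le s_A,\qquad s_AU+s_BV\le s_A^2+s_B^2,\qquad U+V\le\sqrt{2(s_A^2+s_B^2)} .$$
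If $s_A\le s_B$, the first two inequalities give $U+V\le s_A+s_B$.

Write $D=n^{1-\beta}$. Up to $o(1)$, the ratio $(U+V)/\sqrt{2\log n}$ is then at most
$$\begin{cases}\sqrt\beta+\sqrt{(k-1)(1-\beta)},&\beta\le1-1/k,\\[2pt] \sqrt{2\big(\beta+(k-1)(1-\beta)\big)},&\beta>1-1/k.\end{cases}$$
Both expressions are at most $\sqrt k$ on their ranges.

For $k-1<x<k$, fix any $\beta$ below the value in the theorem. All sizes $D\ge n^{1-\beta}$ are then excluded, except with probability $\exp(-n^{\Omega(1)})$. This gives the upper bound in that range. For $x\le k-1$ the bound $O(n)$ is trivial.

For $x>k$, the same argument excludes all $D\ge n^\varepsilon$, for any fixed $\varepsilon>0$. A single alternative beats $M$ with probability at most $n^{-xD/2}$. For small $\varepsilon$, the remaining sizes therefore contribute at most
$$\sum_{2\le D<n^\varepsilon}2D\,\big(Cn^{1-x/2}D^{k-2}\big)^D=O(n^{2-x}).$$
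This proves (a) and (b). ∎

### E.2 Spanning trees

Deleting a tree edge leaves two components. Call the smaller one the *side* of the edge. By Cayley's and Stirling's formulas, the expected number of edges whose side has $s<n/2$ vertices is
$$\binom ns\frac{s^{s-1}(n-s)^{n-s-1}}{n^{n-2}}\asymp n\,s^{-3/2}.\tag{4}$$
For $s=n/2$ the same expression is an upper bound.

**Upper bound.** Maximum likelihood returns the maximum-weight spanning tree. It can miss $e\in M$ only if some false edge across the cut defined by $e$ is at least as heavy as $e$.

If the side of $e$ has $n^\sigma$ vertices, there are at most $n^{1+\sigma}$ such false edges. Split the range $[0,\mu]$ of $W_e$ into unit intervals and add the two tails. The probability of missing $e$ is at most
$$n^{o(1)}\max_{u,v\ge0,\ u+v=\sqrt x}\ n^{-u^2}\min\big(1,n^{1+\sigma-v^2}\big).$$
By (4), a dyadic range of sizes contains $O(n^{1-\sigma/2})$ edges in expectation. Maximizing over $\sigma\in[0,1]$ gives $R_{\rm ML}\le n^{\chi+o(1)}$, where
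$$\chi=\max_{u+v=\sqrt x}\Big[\min\Big(1,\ \frac{3-v^2}2,\ \frac52-v^2\Big)-u^2\Big].$$
The objective is concave in $v$. On the four ranges with $x\ge1$, its maximizers are
$$v=1,\qquad v=\tfrac23\sqrt x,\qquad v=\sqrt2,\qquad v=\tfrac12\sqrt x .$$
These give the table in (c).

**Lower bound.** Take the maximizer $(u,v)$ for a parameter $x'>\max(x,1)$. Put
$$\sigma=\min(v^2-1,1),\qquad y=u^2+(v^2-2)_+ .$$
In each of the four ranges,
$$y\ge u^2\ge\sigma/2,\qquad y+1+\sigma=u^2+v^2,\qquad\chi(x')=1-\sigma/2-y .\tag{5}$$

Let $s=\lceil n^\sigma/10\rceil$, and consider the edges whose sides have size in $[s,2s)$. By (4), their expected number is of order $n^{1-\sigma/2}$. Any two of these sides are nested or disjoint, and none contains two disjoint ones. So the edges split into *chains* with nested sides, and different chains have disjoint sides.

The chains are short. Given its vertex set and root, a side with $j$ vertices is a uniform labelled tree. By [19], two given vertices of such a tree are at distance at least $\ell\ge2$ with probability $\prod_{i=2}^{\ell}(1-i/j)\le\exp(-\ell^2/2j)$. Hence, except with probability $n^{-\omega(1)}$, every chain has at most $2n^{\sigma/2}\log n$ edges. On the exceptional event put $M'=M$.

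Each side has fewer than $n/4$ vertices. So the chains can be divided into at most five groups, each covering at most $n/2$ vertices. Keep the group with the most edges, and call the vertices it does not cover the *trunk*.

Let $q=n^{-y}/(2\log n)$. Independently in each kept chain, remove at most one edge, each edge having probability $q$. This is possible because $y\ge\sigma/2$. If an edge is removed, add a uniformly random non-tree edge between the smallest side of the chain and the trunk. There are at least $sn/3$ choices, and the result is a spanning tree.

By (5), the probabilities within one chain are bounded as follows.

- A given edge is removed with probability at most $n^{-u^2}$.
- A given edge is added with probability at most $n^{-y-1-\sigma/2+o(1)}\le n^{-v^2+o(1)}$.
- Both happen with probability at most $n^{-y-1-\sigma+o(1)}=n^{-u^2-v^2+o(1)}$.

These bounds multiply across chains, so Lemma 6 applies with $m\ge n^{1-\sigma/2-y-o(1)}=n^{\chi(x')-o(1)}$. Let $x'$ decrease to $\max(x,1)$. Since $\chi$ is continuous, this proves (c). ∎
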